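\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Iv}{Ivol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{On the Iitaka volume of threefolds of Kodaira dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every smooth projective threefold $X$ of Kodaira dimension two has Iitaka volume at least $\frac1{600}$, and that $|mK_X|$ defines its Iitaka fibration for all $m\geq137$. We also construct such a threefold with Iitaka volume $\frac1{200}$. Thus the bound $\frac1{100}$ of Liu and Wang for irregular threefolds fails in general, and the minimal Iitaka volume is determined up to a factor of three.
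\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Boundedness theorems in birational geometry produce constants that depend only on the dimension, and one would like to know their values. For surfaces the values are classical, and much is known for threefolds of general type. This article treats threefolds of Kodaira dimension two, which are elliptic fibrations over possibly singular surfaces.

\subsection{Effective Iitaka fibration}
Let $\hat r_3$ be the least integer such that $|mK_X|$ defines the Iitaka fibration for every $m\geq\hat r_3$ and every smooth projective threefold $X$ with $\kappa(X)=2$. The corresponding number for elliptic surfaces is $14$ \cite{KU}. E. Viehweg and D.-Q. Zhang \cite{VZ} proved that one pluricanonical degree works for all threefolds. A preprint of A. T. Ringler \cite[Corollary 1.3]{Rin}, which we do not use, states that for $\kappa=2$ every multiple of $12$ from $48$ on works.

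Z. Liu and P. Wang \cite[Theorem 1.2]{LW} recently obtained the sharp bound $m\geq32$ for irregular $X$. Our first result needs neither irregularity nor divisibility.

\begin{theorem}\label{main1}
Let $X$ be a smooth projective threefold with $\kappa(X)=2$. Then $|mK_X|$ defines the Iitaka fibration for every $m\geq137$.
\end{theorem}

\subsection{The minimal Iitaka volume}
For $\kappa=\kappa(X)>0$, put $\Iv(X)=\limsup_m \kappa!\,h^0(X,mK_X)/m^\kappa$. Let $v(d,\kappa)$ be the infimum of $\Iv$ over smooth projective $d$-folds of Kodaira dimension $\kappa$. One has $v(2,1)=\frac16$ \cite{CHL}. Following work of J. A. Chen and M. Chen \cite{CC}, the equality $v(3,3)=\frac1{420}$ was obtained in \cite{BDY}.

For threefolds with $\kappa=2$, M. Chen, Y. Hu, C. Jiang and Y. Liu \cite{CHJL} proved that $\Iv(X)\geq\frac34p_g(X)-\frac54$, which is informative when $p_g\geq2$. Ringler's statement would give $v(3,2)\geq\frac1{2304}$. The closest earlier result is the following.

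\begin{theorem}[{\cite[Theorem 1.5]{LW}}]\label{LW}
An irregular smooth projective threefold of Kodaira dimension two has Iitaka volume at least $\frac1{100}$, and this value is attained.
\end{theorem}

Liu and Wang present this as a step towards finding $v(3,2)$. We remove the irregularity hypothesis and show that the constant must then change.

\begin{theorem}\label{main2}
\begin{enumerate}
\item Every smooth projective threefold $X$ with $\kappa(X)=2$ satisfies $\Iv(X)\geq\frac1{600}$.
\item There is a smooth projective threefold whose canonical ring is a polynomial ring on generators of degrees $4$, $5$ and $10$. It has Kodaira dimension two and Iitaka volume $\frac1{200}$.
\end{enumerate}
\end{theorem}

Together with \cite{LW}, these theorems give
\[
\frac1{600}\leq v(3,2)\leq\frac1{200},\qquad 32\leq\hat r_3\leq137.
\]
We do not determine either constant exactly; see Remark \ref{final}.

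\subsection{Sketch of the proof}
Let $X$ be a minimal model with Iitaka volume less than $\frac1{600}$. If $K_X\cdot c_2(X)=0$, a cover of degree at most six is irregular and Theorem \ref{LW} applies. This reduction is already observed in \cite{LW}.

Suppose that $K_X\cdot c_2(X)>0$ and $\chi(\OO_X)\leq1$. A pencil inequality from \cite{CHJL} bounds the low plurigenera. Since $K_X^3=0$, Reid's formula imposes strong congruences on the basket, as in the anticanonical setting of \cite{IJL}. Using linear relations of the kind introduced in \cite{Fle,CC}, we are left with four baskets. Each yields three pluricanonical forms whose degrees have no common factor. Either these forms are algebraically independent, or they define a pencil of surfaces with positive geometric genus. Lemma \ref{three} bounds the volume in both cases.

If $\chi(\OO_X)\geq2$, then $X$ carries a holomorphic two-form. In the main case its Jacobian fibration is pulled back from an elliptic surface, and we study the resulting family of pointed curves on the Iitaka base.

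The example is a double cover of a weighted blow-up of a Fano hypersurface at a torsion point of an elliptic curve. The use of a torsion point imitates the construction of Halphen surfaces. For other threefolds of Kodaira dimension two built from weighted blow-ups, see \cite{CJL}.

\section{Preliminaries}
\subsection{Notation and conventions}\label{notation}
We work over $\C$ and write $P_m=h^0(X,mK_X)$. The notation $D_1\succeq D_2$ means that $D_1-D_2$ is pseudo-effective.

Let $F\to C$ be a projective elliptic surface with $\kappa(F)=1$, fundamental line bundle $L_C$ and multiple fibers of multiplicities $m_i$. By \cite[Theorem 1.7]{CHL},
\[
\Iv(F)=\deg(K_C+L_C)+\sum\Bigl(1-\frac1{m_i}\Bigr)\geq\frac16 .
\]
If $C=\Pp^1$ and $\deg L_C=0$, each $m_i$ divides the least common multiple of the others \cite{KU}. In particular, the multiplicities are then not $(2,2,2,3)$.

We use \emph{Koll\'ar's theorem} in the following form \cite[Corollary 10.15]{Ko2}. Let $h:V\to Z$ be a surjective morphism of projective varieties with $V$ smooth. Let $N$ be an integral divisor that is $\Q$-linearly equivalent to a klt simple normal crossing boundary plus the pullback of an ample $\Q$-divisor. Then each $R^ih_*\OO_V(K_V+N)$ is torsion free and has no higher cohomology.

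\subsection{The canonical bundle formula}\label{setting}
Until the end of Section \ref{sec5}, $X$ is a $\Q$-factorial terminal minimal threefold with $\kappa(X)=2$, and $f:X\to S$ is its Iitaka fibration. The surface $S$ is klt, hence $\Q$-factorial. Let $J$ be the Jacobian fibration of $f$, taken up to birational equivalence.

Choose resolutions $\sigma:S'\to S$ and $X'\to X$ with a morphism $f':X'\to S'$ that is smooth outside a simple normal crossing divisor. We require that the $j$-invariant is a morphism on $S'$, and that every divisor mapped by $f'$ to a point is exceptional over $X$. We pass to higher such models without comment. The following facts are standard \cite{Fuj,Ko1}.

\begin{enumerate}
\item The sheaf $f'_*\omega_{X'/S'}=\OO_{S'}(L')$ is invertible and depends only on $J$. One has
\begin{equation}\label{h2}
h^2(\OO_X)=p_g(S')+h^1(S',-L'),
\end{equation}
and the same formula holds for a smooth model of $J$.
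\item One has $L'\sim_\Q B'+\frac1{12}j^*\OO_{\Pp^1}(1)$ with $B'=\sum b_EE$. Here $b_E=0$ if the general fiber over $E$ has type ${}_mI_n$. Otherwise $b_E\in\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$.
\item Put $\Delta'=\sum(1-\frac1{m_E})E$, where $m_E$ is the multiplicity of the general fiber over $E$. It has no component in common with $B'$. For $D=K_{S'}+L'+\Delta'$ one has $H^0(X,mK_X)=H^0(S',\lfloor mD\rfloor)$ for all $m\geq0$.
\item Let $L,\Delta,H$ be the pushforwards of $L',\Delta',D$ to $S$. Then $H$ is ample, $K_X\sim_\Q f^*H$, and $\sigma^*H\leq D$ is the positive part of the Zariski decomposition of $D$.
\end{enumerate}
The form of the coefficients of $\Delta'$ gives
\begin{equation}\label{round}
\lceil(m-1)\Delta'\rceil=\lfloor m\Delta'\rfloor .
\end{equation}
We set
\[
v=\Iv(X)=H^2,\qquad \lambda=H\cdot L\geq0,\qquad \chi=\chi(\OO_X).
\]
Let $C$ be a general member of a very ample multiple of $H$. Then $F=f^{-1}(C)$ is a smooth minimal elliptic surface and $c_2(X)\cdot F=c_2(F)=12L\cdot C$. Hence $K_X\cdot c_2(X)=12\lambda$.

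\subsection{Curves and pencils on the Iitaka base}
Part (2) of the next lemma is essentially \cite[Proposition 3.2]{CHJL}.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item An irreducible curve $\bar C\subset S$ through a very general point satisfies $H\cdot\bar C+\bar C^2\geq\frac16$.
\item Let $C$ be a general fiber of a fibration from $S'$ to a curve, and put $d=D\cdot C$. Then $d\geq\frac16$. If $D\succeq\tau C$ with $\tau>0$, then $v\geq\frac{\tau^2}{1+\tau}\,d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_0\subset X$ be the component of $f^{-1}(\bar C)$ dominating $\bar C$, and let $F$ be a resolution of it. Since $F$ belongs to a family covering $X$, adjunction gives $\kappa(F)=1$. As $X$ is smooth in codimension two, on the normalization $F_0^\nu$ we have
\[
K_{F_0^\nu}\leq(K_X+F_0)|_{F_0^\nu}\leq f^*(H+\bar C)|_{F_0^\nu}
\]
up to $\Q$-linear equivalence. Thus $H\cdot\bar C+\bar C^2\geq\Iv(F)\geq\frac16$.

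In (2), take $\bar C=\sigma_*C$, so that $\Iv(F)=d$, and put $\xi=H\cdot\bar C$. Both $H$ and $\bar C$ are nef, so $v\geq\tau\xi$ and $\xi\geq\tau\bar C^2$. Hence $(1+\frac1\tau)\xi\geq d$, and the claim follows.
\end{proof}

\begin{corollary}\label{few}
If $v<\frac1{600}$, then $P_m<1+\frac{7m}{60}$ for $1\leq m\leq60$.
\end{corollary}
\begin{proof}
Suppose that $P_m\geq1+\frac{7m}{60}$. If $|mK_X|$ is composed with a pencil, Lemma \ref{pencil} applies with $\tau=\frac7{60}$ and gives $v\geq\frac{49}{24120}>\frac1{600}$. Otherwise the image is a nondegenerate surface in $\Pp^{P_m-1}$, so
\[
m^2v\geq P_m-2\geq\max\Bigl\{1,\frac{7m}{60}-1\Bigr\}\geq\frac{m^2}{600}.\qedhere
\]
\end{proof}

\begin{lemma}\label{three}
Let $x,y,z$ be nonzero pluricanonical forms on $X$ of degrees $a,b,c$ with $\gcd(a,b,c)=1$. Suppose that two monomials in $x,y,z$ of the same degree $m$ are linearly independent. Then
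\[
v\geq\min\Bigl\{\frac1{abc},\ \frac1{m(m+2)}\Bigr\}.
\]
\end{lemma}
\begin{proof}
If $x,y,z$ are algebraically independent, counting monomials gives $v\geq\frac1{abc}$. Otherwise their Laurent monomials of degree zero generate a subfield of $\C(S)$ of transcendence degree one. Let $C$ be a general fiber of the corresponding fibration on $S'$, and put $\bar C=\sigma_*C$ and $\xi=H\cdot\bar C$.

We identify a rational $k$-canonical form $s$ with a rational function on $S'$ and write $\dv(s)=(s)+kD$. Choose a Laurent monomial $u$ of degree one. The function $x/u^a$ is a nonzero constant on $C$, so $\dv(u)|_C\geq0$. Therefore
\[
\dv(u)|_C=G+\Delta'|_C,\qquad G\in|K_C+L'|_C|.
\]
Some nonzero linear combination $s$ of the two given monomials vanishes on $C$, so $D\succeq\frac1mC$. If $D\cdot C\geq1$, Lemma \ref{pencil} gives $v\geq\frac1{m(m+1)}$.

Assume that $D\cdot C<1$. Then $G=0$, and $\Delta'|_C$ is supported at a single point $p$, lying on a component $E$ of $\Delta'$. Since $s/u^m$ is constant on fibers, $E$ is the only horizontal component of $\dv(s)$. We have $\dv(s)\geq\sigma^*\sigma_*\dv(s)\geq\sigma^*\bar C$. Hence no $\sigma$-exceptional curve other than possibly $E$ meets $C$. It follows that $H|_C$ is integral away from $p$. Since $b_E=0$, it also follows from \S\ref{setting}(2) that
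\[
L\cdot\bar C\geq L'\cdot C=2-2g(C).
\]

Near $\sigma(p)$, take the index one cover $\hat S\to S$ of the $\Q$-divisor $H$. It is ramified to order $m_{E'}$ over each component $E'$ of $\Delta$ and along no other curve. So $K_S+\Delta$ pulls back to $K_{\hat S}$, while $H$ pulls back to a Cartier divisor. Let $\hat C$ be a normalized branch of the preimage of $\bar C$, and let $k$ be its degree over the germ $(C,p)$. Then $k\xi\in\Z$, so $\xi\geq\frac1k$.

The different on $\hat C$ is effective. By the Hurwitz formula, the different of $(S,\Delta+\bar C)$ on $C$ therefore has coefficient at least $1-\frac1k$ at $p$. Thus
\[
\xi+\bar C^2=(K_S+\Delta+\bar C)\cdot\bar C+L\cdot\bar C\geq1-\frac1k\geq1-\xi .
\]
As $\bar C^2\leq m\xi$, we obtain $\xi\geq\frac1{m+2}$. Finally $v\geq\xi/m$.
\end{proof}

\subsection{Reid's Riemann--Roch formula}
Let $\mathcal B$ be the basket of $X$. It consists of pairs $Q=(b,r)$ of coprime integers with $0<b\leq r/2$, and we call $r$ the index of $Q$. Let $r_X$ be the least common multiple of the indices. Put
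\[
\gamma(r)=r-\frac1r,\qquad l_Q(m)=\sum_{i=1}^{m-1}\frac{\overline{ib}\,(r-\overline{ib})}{2r},
\]
where the bar denotes the residue modulo $r$. Since $K_X^3=0$, the formulas of \cite[\S10]{Rei} read
\begin{equation}\label{RR}
\chi_m:=\chi(X,mK_X)=-(2m-1)\chi+\sum_{\mathcal B}l_Q(m),\qquad
\sum_{\mathcal B}\gamma(r)=24\chi+12\lambda .
\end{equation}
In particular,
\begin{equation}\label{index}
\chi_{r_X}=r_X\lambda+\chi,\qquad\text{so}\quad r_X\lambda\in\Z .
\end{equation}

\begin{lemma}\label{van}
For $m\geq2$ one has $P_m\geq\chi_m$, with equality if $mv<\lambda$.
\end{lemma}
\begin{proof}
Apply Koll\'ar's theorem to $N=\lceil\mu^*(m-1)K_X\rceil$ on a log resolution $\mu:V\to X$. Since $R\mu_*\OO_V(K_V+N)=\OO_X(mK_X)$, the sheaf $\mathcal R^i=R^if_*\OO_X(mK_X)$ is torsion free and $H^i(X,mK_X)=H^0(S,\mathcal R^i)$. For $i\geq2$ the sheaf has rank zero, so it vanishes.

Let $F\to C$ be as at the end of \S\ref{setting}. By duality on $F$ and \eqref{round},
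\[
\mathcal R^1|_C=\OO_C(\lceil(mH-L-\Delta)|_C\rceil)=\OO_C(\lfloor(mH-L)|_C\rfloor).
\]
This has negative degree if $mv<\lambda$, and then $H^0(S,\mathcal R^1)=0$.
\end{proof}

Write $r_X=q_1\cdots q_k$ with pairwise coprime prime powers $q_i$. The integrality of $\chi_2$ implies $\sum_{\mathcal B}b^2/r\in\Z$. We record two consequences.
\begin{itemize}
\item[(I)] Each $q_i$ divides the indices of at least two points of $\mathcal B$.
\item[(II)] If $q_i\in\{7,9,11\}$, the list of indices divisible by $q_i$ is neither $(q_i,q_i)$ nor $(7,14)$.
\end{itemize}
Statement (II) holds because $-1$ is not a square modulo $3$, $7$ or $11$, and $-2$ is not a square modulo $7$.

\begin{lemma}\label{arith}
\begin{enumerate}
\item If $\sum_{\mathcal B}l_Q(13)\leq27$, then $r_X\leq60$. If this sum is less than $3$, then $\mathcal B$ is empty.
\item If $\sum_{\mathcal B}\gamma(r)<48.02$, then $r_X\leq600$.
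\end{enumerate}
\end{lemma}
\begin{proof}
(1) One has $l_Q(13)\geq c(r)$ for the following values:
\[
\begin{array}{c|cccccccccccc}
r&2&3&4&5&6&7&8&9&10&11&12&\geq13\\ \hline
c(r)&3/2&8/3&15/4&5&35/6&50/7&8&8&9&10&11&14
\end{array}
\]
For $r\geq13$ the twelve residues are distinct and nonzero, which gives $l_Q(13)\geq21-\frac{91}r$. The other entries are direct computations. The second assertion follows from (I).

At most one index exceeds $12$. Also $c(rr')\geq c(r)+c(r')$ for coprime $r,r'\geq2$ with $rr'\leq12$. By (I), we get $\sum c(q_i)\leq13$ if some index exceeds $12$, and $\sum c(q_i)\leq\frac{27}2$ otherwise. If $k\leq2$, this forces $r_X\leq45$. If $k\geq3$, it forces $r_X\in\{30,42,60\}$.

(2) For $r,r'\geq2$ one has $\gamma(rr')-\gamma(r)-\gamma(r')>rr'-r-r'\geq0$. So (I) gives $\sum\gamma(q_i)<24.01$, whence $k\leq4$ and $\sum q_i\leq25$. If $k\leq3$, then $r_X\leq(25/3)^3<600$.

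Let $k=4$. If no $q_i$ equals $7$ or $11$, the only possibility is $r_X=2\cdot3\cdot5\cdot13$. If some $q_i$ equals $7$ or $11$, then by (II) it divides a third index or is a proper divisor of an index. Hence $2\sum\gamma(q_i)+5<48.02$. This gives $\sum q_i\leq22$ and $r_X\in\{210,330,420\}$.
\end{proof}

\subsection{A criterion for birationality}
\begin{lemma}[{\cite[Theorem 2.8]{CCCJ}, \cite[Lemma 2.14]{LW}}]\label{reider}
Let $M$ be a nef $\Q$-divisor on a smooth projective surface $T$ with $M^2\geq\beta>8$. Suppose that $M\cdot C>4/(1+\sqrt{1-8/\beta})$ for every irreducible curve $C$ through a very general point. Then $|K_T+\lceil M\rceil|$ defines a birational map.
\end{lemma}

\section{The case where $K_X\cdot c_2(X)=0$}
\begin{proposition}\label{zero}
If $\lambda=0$, then $v\geq\frac1{600}$.
\end{proposition}
\begin{proof}
By \S\ref{setting}(2), $j$ is constant and $\sigma_*B'=0$. Thus $J$ is an elliptic bundle over the complement of a finite subset of $S$, with cyclic monodromy of order $e\leq6$. Let $T\to S$ be the corresponding cover, which is \'etale in codimension one.

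Let $X_T$ be a smooth model of the base change of $X$ to $T$. It has Kodaira dimension two. Its pluricanonical forms give sections of the multiples of the pullback of $H$, so $\Iv(X_T)\leq ev$. Its generic fiber is a torsor of finite order under a constant elliptic curve $E_0$. Multiplication by that order gives a dominant rational map $X_T\dashrightarrow E_0$. So $X_T$ is irregular, and $ev\geq\frac1{100}$ by Theorem \ref{LW}.
\end{proof}

\section{The case where $\chi(\OO_X)\leq1$}
\begin{proposition}\label{baskets}
Suppose that $\lambda>0$, $\chi\leq1$ and $v<\frac1{600}$. Then $\chi=1$, and $\mathcal B$ is one of
\begin{align*}
\mathcal B_1&=\{5\times(1,2),\ 2\times(1,4),\ (1,5),\ (2,5)\},\\
\mathcal B_2&=\{6\times(1,2),\ (1,3),\ 2\times(1,4),\ (1,6)\},\\
\mathcal B_3&=\{(1,2),\ 6\times(1,3),\ 2\times(1,4)\},\\
\mathcal B_4&=\{4\times(1,2),\ 2\times(1,5),\ 2\times(2,5)\}.
\end{align*}
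\end{proposition}
\begin{proof}
\emph{Step 1: bounds for $\lambda$.} Corollary \ref{few} and Lemma \ref{van} give $\chi_{13}\leq2$, that is, $\sum l_Q(13)\leq2+25\chi$. If $\chi\leq0$, then $\chi=0$ and $\mathcal B$ is empty by Lemma \ref{arith}, which contradicts $\lambda>0$. Hence $\chi=1$ and $2\leq r_X\leq60$. By \eqref{index} and Corollary \ref{few},
\[
\frac1{60}\leq\lambda<\frac7{60},\qquad\text{so}\qquad 24<\sum_{\mathcal B}\gamma(r)<25.4 .
\]
In particular $5v<\lambda$. Therefore $\chi_m=P_m\in\{0,1\}$ for $2\leq m\leq5$.

\emph{Step 2: the indices.} By (I), every $q_i$ is at most $11$. By (II), no $q_i$ equals $9$ or $11$, and if $7\mid r_X$, the indices divisible by $7$ are $(7,7,7)$. The remaining indices would then have $\gamma$-sum between $3.4$ and $4.9$. They would be $(2,2,2)$, $(2,3)$, $(4)$ or $(5)$, and each choice violates $\sum b^2/r\in\Z$. Hence $r_X\mid120$.

An index at least $20$ is excluded by (I). If $15$ occurs, (I) and the bounds on $\sum\gamma(r)$ leave only the indices $(15,5,3,3)$. Then $r_X\lambda=\frac43$, contrary to \eqref{index}. So all indices lie in $\{2,3,4,5,6,8,10,12\}$.

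\emph{Step 3: linear relations.} Write $l_m=l_Q(m)$. The left column below defines five functions of $Q$, and the right column gives their sums over $\mathcal B$, computed from \eqref{RR}:
\begin{align*}
u&=\gamma(r)-2l_2-2l_3-l_4,&\textstyle\sum u&=1+12\lambda-2P_2-2P_3-P_4,\\
w&=l_5-l_3-l_2,&\textstyle\sum w&=1-P_2-P_3+P_5,\\
n_2&=6l_2-4l_3+l_4,&\textstyle\sum n_2&=5+6P_2-4P_3+P_4,\\
n_3&=2l_2+2l_3-3l_4+l_5,&\textstyle\sum n_3&=4+2P_2+2P_3-3P_4+P_5,\\
n_4&=-3l_2+l_3+2l_4-l_5,&\textstyle\sum n_4&=1-3P_2+P_3+2P_4-P_5.
\end{align*}
Their values are
\[
\begin{array}{c|ccccccccc}
&(1,2)&(1,3)&(1,4)&(1,5)&(2,5)&(1,6)&(3,8)&(3,10)&(5,12)\\ \hline
u&0&0&0&2/5&1/5&1&1/2&3/5&1\\
w&0&0&0&3/5&2/5&1&1/2&1/5&1\\
n_2&1&0&0&0&1&0&1&0&3\\
n_3&0&1&0&0&1&0&2&2&2\\
n_4&0&0&1&1&0&1&0&1&0
\end{array}
\]
The points $(1,r)$ with $r=8,10,12$ have $u=r-7+\frac{12}r\geq\frac52$. They do not occur, since $\sum u<\frac{12}5$. Let $\mathcal B'$ be the collection of points of index at least $5$. The sums of $n_2,n_3,n_4$ determine $\mathcal B$ from $\mathcal B'$ and the plurigenera.

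\emph{Case 1: $P_2+P_3\geq1$.} Then $\sum u<\frac25$. As $\sum w\in\Z$, the collection $\mathcal B'$ is empty. The equations $\sum u=\sum w=0$ give $P_2+P_3=1$ and $P_4=P_5=0$. Since $P_2\leq P_4$, we have $P_3=1$ and $\mathcal B=\mathcal B_3$.

\emph{Case 2: $P_2=P_3=P_5=0$.} Then $\sum w=1$. Either $\mathcal B'$ contains two points $(3,10)$, or it is one of
\[
\{(1,5),(2,5)\},\quad\{(1,6)\},\quad\{2\times(3,8)\},\quad\{(5,12)\},\quad\{2\times(2,5),(3,10)\}.
\]
If $P_4=0$, then $\sum u>1$ and $\sum n_4=1$, which excludes every possibility. If $P_4=1$, then $\sum n_3=1$, which leaves $\mathcal B_1$ and $\mathcal B_2$.

\emph{Case 3: $P_2=P_3=0$ and $P_5=1$.} Then $\sum w=2$. If $P_4=0$, then $\sum n_4=0$, so $\mathcal B'$ is one of
\[
\{5\times(2,5)\},\quad\{4\times(3,8)\},\quad\{2\times(3,8),(5,12)\},\quad\{2\times(5,12)\}.
\]
The first contradicts $\sum u>1$, and the others contradict $\sum n_2=\sum n_3=5$. If $P_4=1$, then $\sum(u-\frac w2)<\frac25$. The points $(3,8)$ come in pairs, so $\mathcal B'$ has only points of index $5$. Now $\sum w=\sum n_3=2$ gives $\mathcal B_4$.
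\end{proof}

\begin{theorem}\label{small}
If $\lambda>0$ and $\chi\leq1$, then $v\geq\frac1{600}$.
\end{theorem}
\begin{proof}
Suppose not, and apply Proposition \ref{baskets}. Formula \eqref{RR} becomes
\[
\chi_m=1-2m+\sum_{i=1}^3\Bigl\lfloor m\Bigl(1-\frac1{e_i}\Bigr)\Bigr\rfloor,
\]
with the following data:
\[
\begin{array}{c|c|c|c|c|c}
&(e_1,e_2,e_3)&(a,b,c)&(\chi_a,\chi_b,\chi_c)&\text{monomials}&abc\\ \hline
\mathcal B_1&(2,4,5)&(4,10,15)&(1,1,1)&x^5,\ y^2&600\\
\mathcal B_2&(2,4,6)&(4,6,11)&(1,1,1)&x^3,\ y^2&264\\
\mathcal B_3&(3,3,4)&(3,8,12)&(1,1,2)&x^4,\ z&288\\
\mathcal B_4&(2,5,5)&(4,5,10)&(1,1,2)&y^2,\ z&200
\end{array}
\]
By Lemma \ref{van} there are nonzero forms $x,y,z$ of degrees $a,b,c$. In the last two rows we can choose $z$ so that the listed monomials are independent. In the first two rows they are independent automatically. Indeed, otherwise $y/x^2$, respectively $y/x$, would be a rational bicanonical form with square proportional to $x$. It would be regular, whereas $P_2=0$.

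The monomials have degree at most $20$. Lemma \ref{three} gives $v\geq\min\{\frac1{600},\frac1{440}\}$, a contradiction.
\end{proof}

\section{The case where $\chi(\OO_X)\geq2$}\label{sec5}
Throughout this section $q(X)=0$, so every curve dominated by $S'$ is rational.

\subsection{Descent of the Jacobian fibration}
Let $\phi:S'\to\Pp^1$ be a fibration. Let $Y\to\Pp^1$ be a relatively minimal elliptic surface with a section, with fundamental line bundle $L_Y$ and coefficients $b_p$ as in \S\ref{setting}(2). Suppose that $J$ is birational to $Y\times_{\Pp^1}S'$ over $S'$. Making the pulled back Weierstrass equation minimal gives
\begin{equation}\label{pull}
L'\sim\phi^*L_Y-\sum_E\lfloor c_Eb_{\phi(E)}\rfloor E,
\end{equation}
where $c_E$ is the multiplicity of the vertical curve $E$ in its fiber. We say that $J$ \emph{descends} if there are such $\phi$ and $Y$ with $p_g(Y)>0$, that is, with $\deg L_Y\geq2$.

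\begin{lemma}\label{descent}
If $h^1(S',-L')\neq0$, then $J$ descends or $v\geq\frac1{300}$.
\end{lemma}
\begin{proof}
\emph{Case 1: $j$ is not constant.} Let $\phi$ be the fibration in the Stein factorization of $j$, with general fiber $C$. By Serre duality and Koll\'ar's theorem, $R^1\phi_*\OO(K_{S'}+L')$ is torsion free and has a nonzero section. Thus $h^0(C,-L')\neq0$. As $L'\cdot C\geq0$, we get $L'|_C\sim0$, so $J$ is a product over $C$.

Now $J$ is a quadratic twist of an elliptic curve defined over $\C(\Pp^1)$. The twisting double cover splits over $C$, so it too comes from $\Pp^1$. Hence $J$ is the pullback of some $Y$. By \eqref{pull}, $\phi_*\OO(-L')=\OO(-L_Y)$. Duality gives $R^1\phi_*\OO(K_{S'}+L')=\OO(K_{\Pp^1}+L_Y)$, and so $p_g(Y)>0$.

\emph{Case 2: $j$ is constant.} Then $J$ is birational to $(T\times E_0)/\mu_e$, where $E_0$ is an elliptic curve and $T$ is an equivariant resolution of a normal cyclic cover $\bar T\to S'$ of degree $e\in\{2,3,4,6\}$. Let $dz$ be a nonzero one-form on $E_0$. Let $V\subset H^0(T,\Omega^1_T)$ be the eigenspace of forms $\alpha$ for which $\alpha\wedge dz$ is invariant, and let $V'$ be the eigenspace of the inverse character. By \eqref{h2} for $J$, we have $V\neq0$.

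These are the only faithful characters of $\mu_e$. So there is an equivariant map $a:T\to A$ to a quotient of the Albanese variety with $H^0(A,\Omega_A^1)=V+V'$. If $V'=0$, then $e\geq3$ and $\mu_e$ acts on the tangent space of $A$ by scalars. In that case $A$ is a power of an elliptic curve, and we replace it by one factor.

Suppose that $a(T)$ is a curve, and let $T\to B$ be the induced fibration. The curve $B$ carries a nonzero form in $V$, so $\mu_e$ acts faithfully on it. Then $J$ is the pullback of $(B\times E_0)/\mu_e\to B/\mu_e$, whose total space has a nonzero two-form. So $J$ descends.

Suppose that $a(T)$ is a surface. Then $V'\neq0$ and $V\wedge V'\neq0$, so $p_g(S')>0$. Let $e_E$ be the denominator of $b_E$, which is the ramification index of $\bar T$ over $E$. Put
\[
D^+=K_{S'}+\Delta'+\sum_E\Bigl(1-\frac1{e_E}\Bigr)E .
\]
Since $b_E\leq1-\frac1{e_E}\leq5b_E$ and $K_{S'}$ is effective, we have $5D\succeq D^+\succeq D$. The pullback of $D^+$ to $\bar T$ is $K_{\bar T}+\Delta_{\bar T}$, where the nonzero coefficients of $\Delta_{\bar T}$ are at least $\frac12$. It is big, of volume at most $150v$.

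Let $N$ be the positive part of its pullback to $T$, and put $G=K_T+\lceil N\rceil$. The pushforward of $G$ to $\bar T$ is at most $2(K_{\bar T}+\Delta_{\bar T})$, so $\vol(G)\leq600v$. By Kawamata--Viehweg vanishing, no twist of the nonzero sheaf $a_*\OO_T(G)$ by an element $\eta\in\operatorname{Pic}^0(A)$ has higher cohomology. Hence every such twist has a section \cite[Lemma 2.2]{CH}. The Clifford--Severi inequality \cite{BPS} for the generically finite map $a$ states that $\vol(G)\geq2\min_\eta h^0(G+a^*\eta)$. Therefore $600v\geq2$.
\end{proof}

\subsection{The volume of a descending fibration}
\begin{proposition}\label{fibered}
If $J$ descends, then $v\geq\frac1{600}$.
\end{proposition}
\begin{proof}
Let $C$ be a general fiber of $\phi$, of genus $g$, and put $\Delta_C=\Delta'|_C$. Since $L'\cdot C=0$, we have $d:=D\cdot C=\deg(K_C+\Delta_C)\geq\frac16$. By \S\ref{notation}, $(C,\Delta_C)$ is not $\Pp^1$ with multiplicities $(2,2,2,3)$.

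Choose a nonempty finite set $\Sigma\subset\Pp^1$, of cardinality divisible by $60$, outside which $Y$ is smooth and $(S',\Delta')$ is log smooth over $\Pp^1$. Let $\Delta^h$ be the horizontal part of $\Delta'$. Summing over the components of $\phi^*\Sigma$, put
\[
W=K_{S'/\Pp^1}+\Delta^h-\sum(c_E-1)E,\qquad Z=\sum\bigl(\lceil c_E/6\rceil-1\bigr)E .
\]
As $b_p\leq\frac56$, we have $c-\lfloor cb_p\rfloor\geq\lceil c/6\rceil$. Together with \eqref{pull} and $\deg L_Y\geq2$, this gives
\begin{equation}\label{WZ}
D\succeq W+Z .
\end{equation}
By the logarithmic ramification formula, the formation of $W$ commutes with normalized base change along covers branched only over $\Sigma$.

\emph{Case 1: the pointed curves $(C,\operatorname{Supp}\Delta_C)$ vary in moduli.} Let $s$ be the number of marked points and put $n=3g-3+s\geq1$. We have $4d\geq n$. This follows from $d\geq2g-2+\frac s2$ unless $(g,s)=(0,4)$, and in that case from the exclusion of $(2,2,2,3)$.

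Let $B\to\Pp^1$ be a cyclic cover of degree $60$, totally ramified over $\Sigma$ and unramified elsewhere. Let $\bar S$ be the normalized base change of $S'$, and let $\bar\Delta$ be the pullback of $\Delta^h$. A component $\bar E$ over $E$ has multiplicity $\bar c=c_E/\gcd(c_E,60)$ in its fiber. If $c_E\leq6$, then $\bar c=1$. If $c_E\geq7$, then $\lceil c_E/6\rceil-1\geq c_E/12$, so $\bar E$ has coefficient at least $5\bar c$ in the pullback of $Z$. Hence $K_{\bar S/B}+\bar\Delta$ is at most the pullback of $W+Z$.

Take a log resolution $S''$ of $(\bar S,\bar\Delta)$, with maps $\rho:S''\to S'$ and $\phi'':S''\to B$. Let $\Delta''$ be the strict transform of $\bar\Delta$, and let $C''$ be a general fiber of $\phi''$. By \eqref{WZ},
\begin{equation}\label{sixty}
60D\succeq\rho_*(K_{S''/B}+\Delta'').
\end{equation}

The bundle $\mathcal E=\phi''_*\OO(2K_{S''/B}+\lceil\Delta''\rceil)$ has rank $n$, and we claim that $\deg\mathcal E\geq1$. After a finite base change there is a stable pointed model. Its total space, with the marked sections as boundary, is a canonical pair. Also, normalization only lowers the relative canonical divisor, by the conductor. Hence the analogous bundle of the stable model injects into the pullback of $\mathcal E$. Its determinant is the pullback of $K_{\overline{\mathcal M}_{g,s}}+\delta$, where $\delta$ is the boundary class. This is the sum of the nef Hodge class and the ample class $\kappa_1$ \cite{Cor}, which proves the claim.

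Thus $\mathcal E$ has a semistable subbundle of slope at least $\frac1n$. As in \cite{Xia}, it follows that $2K_{S''/B}+\lceil\Delta''\rceil\succeq\frac1nC''$. Since $\lceil\Delta''\rceil\leq2\Delta''$, inequality \eqref{sixty} gives
\[
D\succeq\frac1{120n}\,C .
\]
By logarithmic weak positivity \cite[Theorem 1.1]{Fno}, the bundles $\phi''_*\OO(k(K_{S''/B}+\Delta''))$ are nef for divisible $k$. So the negative part of $K_{S''/B}+\Delta''$ is vertical, and its positive part $N$ satisfies $N\cdot C''=d$. The divisors $\frac1{60}\rho_*N$ and $\frac1{120n}C$ are nef and are $\preceq D$. Hence both are $\preceq\sigma^*H$, and
\[
v\geq\frac{\rho_*N}{60}\cdot\frac C{120n}=\frac d{120n}\geq\frac1{480}.
\]

\emph{Case 2: the pointed curves have constant moduli.} Then $S'$ is birational to $(C\times R)/\Gamma$, where the finite group $\Gamma$ acts faithfully on both $(C,\Delta_C)$ and a curve $R$ with $R/\Gamma=\Pp^1$. Passing to a higher model and enlarging $\Sigma$, we may assume that $\psi:S'\to C/\Gamma$ is a morphism and that $R$ is \'etale outside $\Sigma$. We identify $R$ with a general fiber of $\psi$.

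The divisor $K_C+\Delta_C$ is the pullback of $K_{C/\Gamma}+\Theta$, where $(C/\Gamma,\Theta)$ is the quotient orbifold. Its degree on $C/\Gamma$ is $\tau=d/|\Gamma|$. On the normalized base change to $R$, the coefficients of $W-\psi^*(K_{C/\Gamma}+\Theta)$ are log discrepancies of the pair $(C\times R,\ \Delta_C\times R+C\times\Sigma_R)$, where $\Sigma_R$ is the reduced preimage of $\Sigma$. This pair is log canonical. So \eqref{WZ} gives $D\succeq\tau R$, and by Lemma \ref{pencil},
\[
v\geq\frac{\tau^2}{1+\tau}\,d_R,\qquad d_R=\deg(K_R+L'|_R)+\Delta'\cdot R>0 .
\]
The restriction of $J$ to $R$ dominates $Y$, so $\deg(K_R+L'|_R)\geq0$ and $d_R\geq\frac12$. If $\tau\geq\frac1{16}$, we obtain $v\geq\frac1{544}$.

The only hyperbolic orbifolds with $\tau<\frac1{16}$ are the triangle orbifolds $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ and $(2,3,9)$. They have $\tau=\frac1{42},\frac1{24},\frac1{20},\frac1{18}$, respectively. The group $\Gamma$ is a quotient of the corresponding triangle group, and $|\Gamma|\tau\geq\frac16$.

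For $(2,3,7)$, the group $\Gamma$ is a Hurwitz group, hence perfect of order at least $168$. It cannot act faithfully on a curve of genus at most one. The Hurwitz bound gives $d_R\geq2g(R)-2\geq4$, so $v\geq\frac4{42\cdot43}>\frac1{600}$.

In the other three cases it suffices to show that $d_R\geq1$, since then $v\geq\frac1{24\cdot25}$. If $d_R<1$, then $\Delta'|_R$ is supported at one point. A component of $\Delta'$ meeting the general fiber $R$ is the image of some $C\times\{p\}$, so this support is $\Gamma$-invariant. Thus $\Gamma$ fixes a point of $R$ and is cyclic. The three triangle groups have abelianizations of orders $2,2,3$. So $|\Gamma|\tau\geq\frac16$ forces the type $(2,3,9)$ with $|\Gamma|=3$. Then $(C,\Delta_C)$ is $\Pp^1$ with multiplicities $(2,2,2,3)$, which was excluded.
\end{proof}

\begin{theorem}\label{large}
If $q(X)=0$, $\lambda>0$ and $\chi\geq2$, then $v\geq\frac1{600}$.
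\end{theorem}
\begin{proof}
By Lemma \ref{descent} and Proposition \ref{fibered}, we may assume that $h^1(S',-L')=0$. Then $2\leq\chi\leq1+p_g(S')$ by \eqref{h2}. If $p_g(S')\geq2$, apply Lemma \ref{pencil} with $\tau=1$ to a pencil in $|K_{S'}|$. This gives $v\geq\frac1{12}$.

Otherwise $p_g(S')=1$ and $\chi=2$. Since $K_S$ is effective, $v=H\cdot(K_S+\Delta)+\lambda\geq\lambda$. If $\lambda<\frac1{600}$, then $r_X>600$ by \eqref{index}, while $\sum\gamma(r)<48.02$ by \eqref{RR}. This contradicts Lemma \ref{arith}(2).
\end{proof}

\section{An example with Iitaka volume $1/200$}\label{example}
Give $z,x,y,s,t$ the weights $1,2,3,4,5$, and let
\[
Y=\{y^2=x^3+z^6+sx+tz\}\subset\Pp(1,2,3,4,5).
\]
This hypersurface is well formed and quasi-smooth, with $\omega_Y=\OO_Y(-9)$. Its singularities are three terminal points, of types $\frac12(1,1,1)$, $\frac14(1,3,1)$ and $\frac15(2,3,4)$. The curve $C=\{s=t=0\}\subset Y$ is a smooth elliptic curve in the smooth locus. Its origin $o=\{z=0\}$ satisfies $\OO_C(1)=\OO_C(o)$.

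Choose $p\in C$ of order exactly $20$. In the chart $z=1$, complete $s,t$ to local coordinates $(u,s,t)$ at $p$. Let $\pi:X_0\to Y$ be the blow-up with weights $(1,4,5)$, with exceptional divisor $E$. It creates two terminal points, of types $\frac14(1,-1,1)$ and $\frac15(1,4,-1)$. Put $A=\pi^*\OO_Y(1)-E$. Since $E$ has discrepancy $9$,
\[
K_{X_0}\sim-9A .
\]
The forms $s$ and $t$ define sections of $4A$ and $5A$. Their common zero scheme is the strict transform of $C$, again denoted by $C$. It lies in the smooth locus of $X_0$, and $A|_C\sim o-p$ has order $20$.

\begin{lemma}\label{ring}
One has $H^i(X_0,mA)=0$ for $i>0$ and $-8\leq m\leq19$. A general $w\in H^0(X_0,20A)$ has no zero on $C$, and $\bigoplus_mH^0(X_0,mA)=\C[s,t,w]$ is a polynomial ring.
\end{lemma}
\begin{proof}
For $0\leq k\leq8$, relative Kawamata--Viehweg vanishing gives $R\pi_*\OO_{X_0}(kE)=\OO_Y$. So $H^i(X_0,mA)=H^i(Y,\OO_Y(m))=0$ for $i>0$ and $-8\leq m\leq0$. Consider the Koszul sequence
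\[
0\to\OO((m-9)A)\to\OO((m-4)A)\oplus\OO((m-5)A)\to\mathcal I_C(mA)\to0 .
\]
For $1\leq m\leq19$, the line bundle $mA|_C$ has no cohomology. The vanishing follows by induction on $m$. For $m=20$ the sequence gives $H^1(\mathcal I_C(20A))=0$, so a trivialization of $20A|_C$ lifts to $X_0$.

The sections $s,t,w$ have no common zero, so they define a proper morphism
\[
U=\Spec_{X_0}\bigoplus_{m\in\Z}\OO(mA)\longrightarrow\mathbb A^3\setminus\{0\}.
\]
Its scheme-theoretic fiber over $(0,0,1)$ is the \'etale cyclic cover of $C$ of degree $20$ defined by $A|_C$. This curve is smooth, and it is connected because $A|_C$ has order exactly $20$. The morphism is therefore smooth along this fiber, and is surjective with connected general fibers. Hence $H^0(U,\OO_U)=\C[s,t,w]$.
\end{proof}

The system $|20A|$ is free. So for general $w$, the divisor $\{w=0\}$ is smooth and misses the singular points of $X_0$. Let
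\[
\nu:X=\Spec_{X_0}\bigl(\OO\oplus\OO(-10A)\bigr)\longrightarrow X_0
\]
be the double cover defined by $\eta^2=w$.

\begin{proposition}\label{twohundred}
The threefold $X$ is terminal, with canonical ring $\C[s,t,\eta]$, where $s,t,\eta$ have degrees $4,5,10$. Moreover, $H^i(X,\OO_X)=0$ for $i>0$.
\end{proposition}
\begin{proof}
The threefold $X$ is smooth over the smooth locus of $X_0$. The cover is \'etale over the points of index $2$ and $5$. Over each point of index $4$ there is one point of type $\frac12(1,1,1)$. Thus $X$ is terminal.

The Hurwitz formula gives $K_X\sim\nu^*(-9A+10A)=\nu^*A$, so
\[
H^0(X,mK_X)=H^0(X_0,mA)\oplus\eta\,H^0(X_0,(m-10)A).
\]
Lemma \ref{ring} now identifies the canonical ring. By Serre duality and the same lemma, $h^i(\OO_X)=h^i(\OO_{X_0})+h^{3-i}(X_0,A)=0$ for $i>0$.
\end{proof}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{main2}]
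For (1), replace $X$ by a minimal model. By Theorem \ref{LW} and Proposition \ref{zero}, we may assume that $q(X)=0$ and $\lambda>0$. Theorems \ref{small} and \ref{large} then cover all values of $\chi$.

For (2), take a resolution of the threefold in Proposition \ref{twohundred}. Its Iitaka volume is $\frac1{4\cdot5\cdot10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use the notation of \S\ref{setting}. Let $\bar C\subset S$ be an irreducible curve through a very general point, and put $\xi=H\cdot\bar C$. The Hodge index theorem and Theorem \ref{main2} give $\bar C^2\leq600\xi^2$. By Lemma \ref{pencil}(1), $\xi+600\xi^2\geq\frac16$. Hence $\xi>\frac{19}{1200}$.

For $m\geq137$, put $M=(m-1)\sigma^*H+L'-B'$. Since $L'-B'$ is nef, $M$ is nef and $M^2\geq\beta:=136^2/600$. We have $\sqrt{1-8/\beta}>0.86$. So every irreducible curve $C\subset S'$ through a very general point satisfies
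\[
M\cdot C>\frac{136\cdot19}{1200}>\frac4{1.86}>\frac4{1+\sqrt{1-8/\beta}} .
\]
By Lemma \ref{reider}, $|K_{S'}+\lceil M\rceil|$ defines a birational map. By \eqref{round},
\[
K_{S'}+\lceil M\rceil\leq K_{S'}+L'+\lceil(m-1)D\rceil=\lfloor mD\rfloor .
\]
Thus $|\lfloor mD\rfloor|$ is birational on $S'$, which means that $|mK_X|$ defines the Iitaka fibration.
\end{proof}

\begin{remark}\label{final}
The threefold of Section \ref{example} has $P_{31}=2$, so $|31K_X|$ does not define its Iitaka fibration. We know no threefold of Kodaira dimension two with $\Iv(X)<\frac1{200}$, and none for which some $m\geq32$ fails. On the other hand, the proof of Theorem \ref{small} does not exclude the basket $\mathcal B_1$ with a polynomial canonical ring on generators of degrees $4,10,15$. Such a threefold would have Iitaka volume exactly $\frac1{600}$. We do not know whether it exists.
\end{remark}

\end{document}
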